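# The centralizers of smooth contractions of the half-line: a classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $C^r$ centralizers of a smooth contraction of $[0,\infty)$ form a decreasing family of subgroups of $\mathbb R$. We determine exactly which families occur, and we describe the $C^\infty$ centralizers in purely arithmetic terms. We deduce a necessary and sufficient condition, for two countable sets $A,B\subset\mathbb R$, for the existence of a smooth contraction whose flow is $C^\infty$ at all times in $A$ and is not $C^2$ at any time in $B$. We also prove a Diophantine rigidity theorem in finite regularity, with a loss of one derivative that cannot be removed.

## 1. Introduction

A *contraction* is a $C^\infty$ diffeomorphism $f$ of $[0,\infty)$ with $f(x)<x$ for $x>0$. Every smooth diffeomorphism fixing only $0$ is a contraction or the inverse of one. We use two classical facts, both recalled in [E3].

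* $f$ is the time-one map of a unique $C^1$ vector field $\nu$ on $[0,\infty)$, its *Szekeres field*. This field is smooth on $(0,\infty)$, and its flow $(f^t)$ is the $C^1$ centralizer of $f$ ([Sz], [Ko], [Se], [Yo]).
* If $f-\mathrm{id}$ is not flat at $0$, then $\nu$ is smooth on $[0,\infty)$ ([St], [Ta]).

The $C^r$ centralizer of $f$ is therefore identified with the group
$$Z^r(f)=\{t\in\mathbb R: f^t \text{ is } C^r\text{ on }[0,\infty)\},\qquad 1\le r\le\infty .$$

Write $\|x\|$ for the distance from $x$ to $\mathbb Z$. For a finite set $F$, put $\|qF\|=\max_{\alpha\in F}\|q\alpha\|$; empty maxima are $0$. The set $F$ is *simultaneously Diophantine* if $\|qF\|\ge cq^{-\tau}$ for some $c,\tau>0$ and all integers $q\geq1$.

### Previous results

Sergeraert [Se] constructed a contraction with $Z^2(f)\neq\mathbb R$. Eynard [E1] constructed one for which, in addition, $Z^\infty(f)$ contains a Cantor set. The main theorem of [E2] says that this Cantor set can contain any prescribed Liouville number.

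The strongest results I know are due to Eynard-Bontemps [E3]:

1. If a finite set $F$ of irrationals is not simultaneously Diophantine, some contraction has $F\subset Z^\infty(f)$ and $Z^2(f)\ne\mathbb R$.
2. If $Z^\infty(f)$ contains a simultaneously Diophantine set, then $\nu$ is smooth.
3. If $Z^\infty(f)$ contains an irrational number, it contains a Cantor set.

She proves (2) and (3) for flows on arbitrary intervals; the present paper concerns only the half-line. In [E3] she also announces unpublished examples, obtained with Bonatti, whose set of smooth times is $\mathbb Q$, or whose set of $C^r$ times is $\mathbb Z+\alpha\mathbb Z$. She further announces a version of (2) in which both generators have finite regularity and the loss of derivatives depends on the Diophantine exponent.

These results leave open the problem with which [E2] begins: which subgroups of $\mathbb R$ occur as centralizers?

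### New results

Let $\mathbb T=\mathbb R/\mathbb Z$, $\nabla_tu=u(\cdot+t)-u$, and $|u|_j=\max_{i\le j}\sup|u^{(i)}|$.

A *system* is a sequence $S=(\varphi_k,\delta_k)_{k\ge1}$ of real functions $\varphi_k\in C^\infty(\mathbb T)$ and positive numbers $\delta_k$, with $\varphi_k\to0$ in $C^\infty(\mathbb T)$ and $\delta_k\to0$. Put
$$P_{k,p}(t)=\delta_k^{-p}\,|\nabla_t\varphi_k^{(p)}|_0,\qquad G^r(S)=\{t:\ \lim_k P_{k,r-1}(t)=0\},\qquad G^\infty(S)=\bigcap_{r<\infty} G^r(S).$$

**Theorem 1 (classification).** A family $(G_r)_{1\le r\le\infty}$ of subsets of $\mathbb R$ equals $(Z^r(f))_r$ for some contraction $f$ if and only if it equals $(G^r(S))_r$ for some system $S$.

Call *Liouville group* any group
$$\Gamma(q,\lambda)=\{t\in\mathbb R:\ \|q_kt\|=O(\lambda_k^{-N})\text{ for every }N\},$$
where the $q_k$ are positive integers, $\lambda_k\to+\infty$, and $\log q_k=o(\log\lambda_k)$.

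**Theorem 2 (the individual groups).** Let $G\subset\mathbb R$.

(a) $G=Z^\infty(f)$ for some contraction $f$ if and only if $G=\mathbb R$ or $G$ is the intersection of a sequence of Liouville groups.

(b) Let $2\le r<\infty$. Then $G=Z^r(f)$ for some contraction $f$ if and only if $G=\{t:|\nabla_tu_k|_0\to0\}$ for some sequence of continuous functions $u_k:\mathbb T\to\mathbb R$. One can then also arrange $Z^{r-1}(f)=\mathbb R$. This class of groups is independent of $r$ and contains every countable subgroup of $\mathbb R$ that contains $1$.

For $A\subset\mathbb R$, let $\widehat A$ be the set of $t$ for which there are a finite $F\subset A$ and $C\ge1$ such that
$$\|qt\|\le C\,q^C\,\|qF\|^{1/C}\qquad\text{for all integers }q\ge1. \tag{1}$$

**Theorem 3 (prescribing smooth and non-smooth times).** For finite or countable sets $A,B\subset\mathbb R$, the following are equivalent:

(i) $B\cap\widehat A=\emptyset$;

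(ii) some contraction has $\widehat A\subset Z^\infty(f)$ and $B\cap Z^2(f)=\emptyset$;

(iii) some contraction has $A\subset Z^\infty(f)$ and $B\cap Z^\infty(f)=\emptyset$.

Thus (1) decides exactly which times are forced to be smooth by given smooth times. Section 7 shows that Theorem 3 contains the main theorem of [E2] and statements (1) and (3) in the list of previous results.

**Theorem 4 (rigidity in finite regularity).** Let $f$ be a contraction and $2\le r<\infty$. If $Z^r(f)$ contains a simultaneously Diophantine set $F$, then $\nu$ is $C^{r-1}$, whatever the Diophantine exponent. For no such $F$ and $r$ can the conclusion be improved to $C^r$.

To prove Theorem 1, we approximate $f$ by time-one maps of smooth vector fields, to arbitrary order in the displacement $x-f(x)$. The Szekeres flow differs from such a smooth flow by an almost $1$-periodic change of time. The $\varphi_k$ record this change of time, and the $\delta_k$ record the speed. The converse uses the "highlands and lowlands" of [Se] and the conjugation viewpoint of [E1, E2], after a lemma that makes an arbitrary system sparse.

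We often use three elementary inequalities:

* $4\|x\|\le|e^{2\pi ix}-1|\le2\pi\|x\|$;
* $|u|_0\le|u'|_0$ for $u$ of mean zero on $\mathbb T$;
* the interpolation inequality $|u|_j\le C_j|u|_0^{1/2}|u|_{2j}^{1/2}$, on $\mathbb T$ or on a unit interval.

## 2. Changing time along a smooth flow

A smooth nowhere-zero function $u$ defined near $+\infty$ is *slow* if $u^{(j)}=o(u)$ for every $j\ge1$. Equivalently, all derivatives of $\log|u|$ of positive order tend to $0$. Products and quotients of slow functions are slow. If $u$ is slow, then $u(s+y)/u(s)\to1$ as $s\to+\infty$, uniformly for bounded $y$.

Let $X$ be a smooth vector field on an interval $[0,a)$, flat at $0$ and negative elsewhere. Let $g^t$ be its local flow, and let $\chi$ be a trajectory in $(0,a)$, so that $\chi'=X\circ\chi$. Let $h$ be smooth near $+\infty$, with
$$h'\to1,\qquad h^{(j)}\to0\quad(j\ge2).$$
Then $\psi=\chi\circ h$ is a diffeomorphism from a neighbourhood of $+\infty$ onto an interval $(0,a')$. Define $F^t$ near $0$ by $F^t(\psi(s))=\psi(s+t)$ and $F^t(0)=0$. Fix $t$ and put
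$$\eta=\nabla_th-t,\qquad R=F^t-g^t .$$

**Lemma 5.** Let $r\geq1$.

(a) The functions $\psi'$ and $\chi'\circ h$ are slow, and $\psi'\sim\chi'\circ h$.

(b) Suppose $V\circ\psi=\zeta\mu$, with $\zeta$ smooth, $\mu$ slow and $\mu\sim\psi'$. Then, as $s\to+\infty$,
$$(\psi')^{r-1}\,V^{(r)}\circ\psi=\zeta^{(r)}+\sum_{j=0}^r o(1)\,\zeta^{(j)}. \tag{2}$$
This applies in particular to $V=R$ and $\zeta=\eta$.

(c) $F^t$ is $C^r$ near $0$ if and only if $R^{(r)}(x)\to0$ as $x\to0^+$.

*Proof.* (a) For $j\ge1$,
$$(\log|\chi'|)^{(j)}=\big((X\partial_x)^{j-1}X'\big)\circ\chi\longrightarrow0,$$
so $\chi'$ is slow. By the chain rule, $\chi'\circ h$ is slow. So is $h'$, and $\psi'=h'\cdot\chi'\circ h$.

(b) In the coordinate $s$, the operator $d/dx$ is $(\psi')^{-1}d/ds$. Each $\mu(\psi')^{-r}$ is slow. Induction on $r$ therefore gives
$$V^{(r)}\circ\psi=\mu\,(\psi')^{-r}\Big(\zeta^{(r)}+\sum_{j<r}c_{r,j}\,\zeta^{(j)}\Big),$$
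where the $c_{r,j}$ tend to $0$ with all their derivatives. This proves (2).

For $R$ we have
$$R\circ\psi=\chi(h+t+\eta)-\chi(h+t)=\eta\mu,\qquad \mu=\int_0^1\chi'(h+t+\theta\eta)\,d\theta .$$
The function $\eta$ tends to $0$ with all its derivatives, and $\chi'$ is slow. Hence $\mu$ is slow and $\mu\sim\chi'\circ h\sim\psi'$.

(c) The map $g^t$ is smooth, and $R$ is smooth for $x>0$. Since $\mu\sim X\circ\psi$, we have $R=O(X)=O(x^N)$ for every $N$. So if $R$ is $C^r$ near $0$, then $R^{(r)}(0)=0$. Conversely, if $R^{(r)}$ has a limit at $0$, so do the lower derivatives, and $R$ is $C^r$. ∎

## 3. Every contraction has a system

If $f-\mathrm{id}$ is not flat at $0$, all the groups $Z^r(f)$ equal $\mathbb R$, and we take $\varphi_k=0$. Assume from now on that $\Delta=\mathrm{id}-f$ is flat at $0$. Fix $a>0$ with $\Delta\le1$ and $|\Delta'|\le\frac12$ on $[0,a]$.

### Step 1. Smooth approximate generators

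We have Glaeser's inequality $|\Delta'|\le C\Delta^{1/2}$ on $[0,a]$. Indeed, $\Delta|_{[0,a]}$ has a smooth, nonnegative, compactly supported extension to $\mathbb R$. It satisfies $0\le\Delta(x)+y\Delta'(x)+C'y^2$ for all $y$, and we take the discriminant.

For $m\in\mathbb Z$, let $\mathcal O^m$ be the space of smooth functions $u$ on $(0,a]$ such that
$$|u^{(j)}|\le C_j\,\Delta^{(m-j)/2}\qquad\text{for all }j\ge0 .$$
Then $\mathcal O^{m+1}\subset\mathcal O^m$ and $\mathcal O^m\mathcal O^n\subset\mathcal O^{m+n}$, and differentiation maps $\mathcal O^m$ into $\mathcal O^{m-1}$. Glaeser's inequality gives $\Delta\in\mathcal O^2$. Also $1/\Delta\in\mathcal O^{-2}$, because $(1/\Delta)^{(j)}$ is a linear combination of terms $\Delta^{-1}\prod_i(\Delta^{(j_i)}/\Delta)$ with $\sum j_i=j$.

For $0\le\theta\le1$ put $f_\theta=\mathrm{id}-\theta\Delta$. The quotient
$$\frac{\Delta\circ f_\theta}{\Delta}=1-\int_0^\theta\Delta'\circ f_y\,dy \tag{3}$$
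is smooth in $(\theta,x)\in[0,1]\times[0,a]$ and takes values in $[\frac12,\frac32]$. By the chain rule, composition with $f_\theta$ therefore preserves each $\mathcal O^m$, with constants uniform in $\theta$. Define
$$Mu(x)=\frac1{\Delta(x)}\int_{f(x)}^xu=\int_0^1u(f_\theta(x))\,d\theta,\qquad K=I-M .$$
Since
$$Ku=\Delta\int_0^1(1-\theta)\,u'\circ f_\theta\,d\theta,$$
the operator $K$ maps $\mathcal O^m$ into $\mathcal O^{m+1}$. By (3), both $M$ and $K$ preserve $\Delta^{-1}C^\infty([0,a])$.

For $N\ge1$ put
$$\omega_N=\sum_{n=0}^{2N-1}K^n(1/\Delta).$$
Then $M\omega_N=1/\Delta-K^{2N}(1/\Delta)$. Consequently
$$\int_{f(x)}^x\omega_N=1-E_N(x)\quad\text{with }E_N\in\mathcal O^{2N},\qquad\qquad\omega_{N+1}-\omega_N\in\mathcal O^{2N-2}. \tag{4}$$
The function $\Delta\omega_N$ is smooth on $[0,a]$. It equals $1$ at $0$, because $\Delta\omega_N-1\in\mathcal O^1$. Hence, near $0$,
$$X_N=-1/\omega_N=-\Delta/(\Delta\omega_N)$$
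is a smooth vector field, flat at $0$ and negative elsewhere.

### Step 2. The Szekeres trajectory

For $s\ge0$ put $\psi(s)=f^s(a)$ and $w=-\psi'>0$. We show that $w$ is slow. Estimates of this type go back to [Se]; see also [EN].

Let $\ell=\log w$. Then $\ell'=\nu'\circ\psi\to\nu'(0)=\log f'(0)=0$, so
$$\Delta(\psi(s))=\int_s^{s+1}w\ \sim\ w(s).$$
It follows that
$$\sum_{n\ge0}w(s+n)\le C\sum_{n\ge0}\Delta(\psi(s+n))=C\psi(s),$$
with uniform convergence for $s\geq0$.

Differentiating $\psi(s+1)=f(\psi(s))$ gives $\nabla_1\ell=b$, where $b=(\log f')\circ\psi$. Thus
$$\ell'(s)=-\sum_{n\ge0}b'(s+n).$$
Suppose $\psi^{(i)}=O(w)$ for $1\le i\le j$, which is true for $j=1$. Then $b^{(i)}=O(w)$ for $1\le i\le j$. Termwise differentiation gives $\ell^{(i)}=O(\psi)$ for $1\le i\le j$, and hence $\psi^{(j+1)}=-(e^\ell)^{(j)}=O(w)$. By induction, $\ell^{(j)}\to0$ for all $j\geq 1$. So $w$ is slow.

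The chain rule now gives
$$u\in\mathcal O^m\quad\Longrightarrow\quad(u\circ\psi)^{(j)}=O(w^{m/2})\quad\text{for all }j\ge0. \tag{5}$$

### Step 3. A linear criterion

Let $\sigma_N(x)=\int_x^a\omega_N$. Since $\omega_N\sim1/\Delta$, this maps a small interval $(0,a_N)$ diffeomorphically onto a neighbourhood of $+\infty$. Its inverse $\chi_N$ is a trajectory of $X_N$. Put
$$h_N=\sigma_N\circ\psi,\qquad\rho_N=h_N'-1=w\cdot\omega_N\circ\psi-1 .$$
We have $\rho_N\to0$, and by (5) all its derivatives are bounded. By interpolation they all tend to $0$. So Section 2 applies to $\psi=\chi_N\circ h_N$, with $F^t=f^t$. By (4) and (5), for every $j\ge0$,
$$(\nabla_1h_N-1)^{(j)}=O(w^N),\qquad(\rho_{N+1}-\rho_N)^{(j)}=O(w^N). \tag{6}$$

Put $\delta_k=w(k)$ and $I_k=[k,k+1]$. Fix $t$ and $N\ge r\ge1$, and let $\eta=\nabla_th_N-t$. We have
$$\int_{I_k}\eta=\int_k^{k+t}(\nabla_1h_N-1),\qquad\int_{I_k}\eta^{(j)}=\nabla_t(\nabla_1h_N-1)^{(j-1)}(k)\quad(j\ge1).$$
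By (6), all these means are $O(\delta_k^N)$. Therefore
$$\sup_{I_k}|\eta^{(j)}|\le\sup_{I_k}|\eta^{(r)}|+O(\delta_k^N)\qquad(0\le j\le r).$$
Inserting this in (2) gives
$$\sup_{I_k}\big|w^{r-1}R^{(r)}\circ\psi\big|=(1+o(1))\sup_{I_k}|\eta^{(r)}|+O(\delta_k^N).$$
Now $w\sim\delta_k$ on $I_k$, and $\eta^{(r)}=\nabla_t\rho_N^{(r-1)}$. So Lemma 5(c) yields, for every $N\geq r$,
$$t\in Z^r(f)\iff\sup_{I_k}|\nabla_t\rho_N^{(r-1)}|=o(\delta_k^{r-1}). \tag{7}$$

### Step 4. Periodization

Choose a smooth $\kappa$ with compact support in $(0,2)$ and $\sum_{n\in\mathbb Z}\kappa(s+n)=1$. Define $1$-periodic functions
$$\varphi_{k,N}(s)=\sum_{n\in\mathbb Z}\kappa(s+n-k)\,\rho_N(s+n).$$
For fixed $N$, they tend to $0$ in $C^\infty(\mathbb T)$ as $k\to\infty$. For $s$ within a bounded distance of $k$, and $k$ large,
$$\varphi_{k,N}(s)-\rho_N(s)=\sum_n\kappa(s+n-k)\,\nabla_n\rho_N(s),$$
and only bounded $n$ contribute. So (6) gives, for fixed $j,N,T$,
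$$\sup_{|s-k|\le T}|(\varphi_{k,N}-\rho_N)^{(j)}(s)|=O(\delta_k^N),\qquad|\varphi_{k,N+1}-\varphi_{k,N}|_j=O(\delta_k^N).$$

Choose $k_1<k_2<\cdots$ such that, for $k\ge k_n$,
$$\delta_k\le1\quad\text{and}\quad|\varphi_{k,n+1}-\varphi_{k,n}|_n\le2^{-n}\delta_k^{n-1}.$$
Put $\varphi_k=\varphi_{k,n}$ for $k_n\le k<k_{n+1}$, and $\varphi_k=0$ for $k<k_1$. For $k\ge k_N$, telescoping gives $|\varphi_k-\varphi_{k,N}|_N\le\delta_k^{N-1}$. Hence $S=(\varphi_k,\delta_k)$ is a system, and
$$\sup_{|s-k|\le T}|(\varphi_k-\rho_N)^{(j)}(s)|=O(\delta_k^{N-1})\qquad(j\le N). \tag{8}$$
Taking $N=r+1$ in (7) and (8) gives $Z^r(f)=G^r(S)$ for every finite $r$, and hence for $r=\infty$. This proves one direction of Theorem 1.

## 4. Thinning a system

The terms of a system may tend to $0$ too slowly for all of them to be inserted in a smooth diffeomorphism. The next lemma shows that a sparse subsequence suffices.

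**Lemma 6.** For every system there is another with the same groups $G^r$, in which each $\varphi_k$ has mean zero and
$$\varepsilon_k:=\max(\delta_k,|\varphi_k|_0)=O(k^{-N})\quad\text{for every }N.$$

*Proof.* Subtract the means; this does not change the $P_{k,p}$. The sets
$$J_n=\{k:\ 2^{-n-1}<\varepsilon_k\le2^{-n}\},\qquad n\ge0,$$
are finite and together contain all but finitely many indices. For integers $p,m\ge1$, let $J_{n,p,m}$ be a subset of $J_n$ of least cardinality such that, for all $t$,
$$\max_{k\in J_{n,p,m}}P_{k,p}(t)\le\frac1m\quad\Longrightarrow\quad\max_{k\in J_n}P_{k,p}(t)\le\frac3m. \tag{9}$$

*Claim: for fixed $p,m$, we have $\#J_{n,p,m}\le2^{o(n)}$.*

We may assume $J_n\neq\emptyset$. The functions $P_{k,p}$, $k\in J_n$, are $1$-periodic, vanish at $0$, and are Lipschitz with constant
$$L=\max_{k\in J_n}\delta_k^{-p}|\varphi_k^{(p+1)}|_0 .$$
If $L\le1/m$, the empty set satisfies (9).

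Otherwise, let $k_*$ attain the maximum. Write $(\varphi,\delta)$ for the corresponding term and put $D=|\varphi^{(p+1)}|_0=L\delta^p$. Then $D\ge\delta^p/m$ and $D\ge|\varphi|_0$, so
$$D\ge2^{-p(n+1)}/m .$$
Fix $\gamma>0$ and put $Q=\lceil2^{\gamma n}\rceil$. The system is bounded in $C^\infty(\mathbb T)$, so
$$\sum_{|q|>Q}\big|\widehat{\varphi^{(p+1)}}(q)\big|\le C_jQ^{-j}$$
for every $j$, with $C_j$ independent of $n$. For large $n$ this sum is at most $D/2$. Some $q\in\{1,\dots,Q\}$ then has $|\widehat{\varphi^{(p+1)}}(q)|\ge D/(4Q)$. Taking the $q$-th Fourier coefficient of $\nabla_t\varphi^{(p)}$, we get
$$P_{k_*,p}(t)\ge\delta^{-p}\,\frac{D}{4Q\cdot2\pi q}\,4\|qt\|=\frac{L}{2\pi Q}\operatorname{dist}(t,q^{-1}\mathbb Z).$$
So the set $V=\{t\in\mathbb T:P_{k_*,p}(t)\le1/m\}$ is covered by $q$ arcs of length at most $4\pi Q/(mL)$. We can therefore choose at most $14Q^2$ points $t_i$ such that every point of $V$ is within $1/(mL)$ of one of them.

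For each $i$, choose $k(i)\in J_n$ maximizing $P_{k,p}(t_i)$. The set consisting of $k_*$ and the $k(i)$ satisfies (9). Indeed, under the hypothesis of (9) we have $t\in V$. For a nearby $t_i$ and any $k\in J_n$,
$$P_{k,p}(t)\le P_{k,p}(t_i)+\tfrac1m\le P_{k(i),p}(t_i)+\tfrac1m\le P_{k(i),p}(t)+\tfrac2m\le\tfrac3m .$$
Thus $\#J_{n,p,m}\le14Q^2+1$ for large $n$. Since $\gamma$ was arbitrary, the claim follows.

Choose $m_n\to\infty$ so slowly that $J_n'=\bigcup_{p,m\le m_n}J_{n,p,m}$ still has at most $2^{o(n)}$ elements. Add one element of $J_n$ to $J'_n$ whenever $J_n\neq\emptyset$, so that $J'=\bigcup_n J_n'$ is infinite. By (9), $P_{k,p}(t)\to0$ along $J'$ if and only if it does so along all indices.

Moreover $\sum_{k\in J'}\varepsilon_k^{1/N}<\infty$ for every $N$. Enumerate $J'$ so that $\varepsilon_k$ is nonincreasing. In this enumeration $k\varepsilon_k^{1/N}$ is bounded, as required. ∎

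## 5. Every system comes from a contraction

Let $S$ be as in Lemma 6, and let $\Phi_k$ be the periodic primitive of $\varphi_k$ with mean zero. By interpolation, $|\Phi_k|_j=O(\varepsilon_k^{1/2})$ for every $j$. We use only indices $k\ge k_0$, with $k_0$ large. Put
$$v_k=\exp\Big(-\sqrt{\log k\cdot\log(1/\varepsilon_k)}\Big).$$
Since $\log(1/\varepsilon_k)/\log k\to\infty$, we have $\delta_k\le v_k$ and
$$v_k=O(k^{-N}),\qquad\varepsilon_k=O(v_k^N)\qquad\text{for every }N. \tag{10}$$

**The smooth field.** Divide $[\frac1{k+1},\frac1k]$ into six equal pieces, numbered from right to left. Set $X=-v_k$ on the first and fifth pieces, and $X=-\delta_k$ on the third. On each remaining piece, interpolate monotonically between the two neighbouring constants, using a rescaled copy of a fixed smooth step function. Put $X(0)=0$ and $X=-v_{k_0}$ on $[1/k_0,\infty)$.

On $[\frac1{k+1},\frac1k]$ we have $|X^{(j)}|\le C_jk^{2j}(v_k+v_{k+1})$. So $X$ is smooth and flat at $0$.

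Let $\chi:\mathbb R\to(0,\infty)$ be a trajectory of $X$. Let $a_k<b_k<c_k$ be the times at which it passes the midpoints of the first, third and fifth pieces. The time it spends in each of these pieces is at least $1/(6k(k+1)v_k)$, which tends to infinity.

**The change of time.** Fix a smooth function $\beta$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put
$$h(s)=s+\sum_{k\ge k_0}\big(\beta(s-a_k)-\beta(s-c_k)\big)\Phi_k(s).$$
For $k_0$ large, the summands have disjoint supports and $|h-\mathrm{id}|_1\le\frac12$. Also, $h-\mathrm{id}$ tends to $0$ at $+\infty$ with all its derivatives.

So Section 2 applies, and $\psi=\chi\circ h$ is a diffeomorphism from $\mathbb R$ onto $(0,\infty)$. The maps $F^t$ form the flow of $\nu=\psi'\circ\psi^{-1}$. At $+\infty$ we have $\psi'\to0$ and $\nu'\circ\psi=\psi''/\psi'\to0$. Hence $\nu$ extends to a $C^1$ field on $[0,\infty)$ vanishing at $0$.

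**Regularity of $F^t$.** Fix $t$ and $r\ge1$. Put $T=|t|+1$ and $D_k=|\nabla_t\varphi_k^{(r-1)}|_0$. The functions $\eta=\nabla_th-t$ and $R\circ\psi$ vanish outside the intervals $[a_k-T,c_k+T]$. For large $k$, we apply (2) on these intervals.

* Suppose $|s-a_k|\le T$ or $|s-c_k|\le T$. Then $|\psi'(s)|\sim v_k$ and $\eta^{(j)}(s)=O(\varepsilon_k^{1/2})$. So $R^{(r)}(\psi(s))=O(\varepsilon_k^{1/2}v_k^{1-r})$, which tends to $0$ by (10).

* On $[a_k+T,c_k-T]$ we have $\eta=\nabla_t\Phi_k$, a periodic function of mean zero. So $|\eta^{(j)}|\le D_k$ there for $0\le j\le r$. Also $|\psi'|\ge\delta_k/2$ there. Hence
$$|R^{(r)}\circ\psi|\le CD_k\delta_k^{1-r}=C\,P_{k,r-1}(t).$$

* At some $s\in[b_k,b_k+1]$ we have $|\eta^{(r)}(s)|=D_k$. At this point $|\psi'(s)|\sim\delta_k$, so
$$|R^{(r)}(\psi(s))|=(1+o(1))\,P_{k,r-1}(t).$$

By Lemma 5(c), $F^t$ is $C^r$ if and only if $t\in G^r(S)$. In particular $f=F^1$ is smooth, so it is a contraction. By uniqueness, $\nu$ is its Szekeres field. Thus $Z^r(f)=G^r(S)$ for all $r$, and Theorem 1 is proved. ∎

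## 6. Proofs of Theorems 2, 3 and 4

For a single Fourier mode $\varphi_k(s)=\lambda_k^{-c}\sin(2\pi q_ks)$, with $\delta_k=1/\lambda_k$, we have
$$P_{k,p}(t)=2\,(2\pi q_k)^p\,\lambda_k^{p-c}\,|\sin\pi q_kt|. \tag{11}$$
If $c>0$, $\lambda_k\to\infty$ and $\log q_k=o(\log\lambda_k)$, these terms form a system, and (11) shows that $G^\infty=\Gamma(q,\lambda)$.

### Proof of Theorem 2(a)

*Necessity.* Let $Z^\infty(f)=G^\infty(S)$, and put $a_{k,q}=|\widehat{\varphi_k}(q)|$ for $q\ge1$. For each $j$ we have $a_{k,q}\le C_jq^{-j}$, uniformly in $k$. We claim that
$$t\in G^\infty(S)\iff\sup_{q\geq1}\,a_{k,q}\|qt\|=O(\delta_k^N)\ \text{ for every }N. \tag{12}$$
The forward implication follows by taking Fourier coefficients. For the converse, the geometric mean of the two bounds gives $a_{k,q}\|qt\|\le C_{j,N}\,q^{-j}\delta_k^N$ for all $j,N$. We then sum the Fourier series of $\nabla_t\varphi_k^{(p)}$.

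Let $\Lambda_n=\{(k,q):a_{k,q}\ge\delta_k^n\}$. On $\Lambda_n$ we have $q^j\le C_j\delta_k^{-n}$ for every $j$. So each $k$ occurs only finitely often in $\Lambda_n$, and $\log q=o(\log(1/\delta_k))$ along $\Lambda_n$. Hence
$$\Gamma_n=\{t:\ \|qt\|=O(\delta_k^N)\text{ on }\Lambda_n,\text{ for every }N\}$$
is a Liouville group if $\Lambda_n$ is infinite, and is $\mathbb R$ otherwise.

If $t$ satisfies (12), then $\|qt\|=O(\delta_k^{N-n})$ on $\Lambda_n$ for every $N$, so $t\in\Gamma_n$. Conversely, if $t\in\Gamma_N$, then $a_{k,q}\|qt\|$ is $O(\delta_k^N)$ on $\Lambda_N$ and is at most $\delta_k^N$ off $\Lambda_N$. So $G^\infty(S)=\bigcap_n\Gamma_n$.

*Sufficiency.* The group $\mathbb R$ is realized by $f(x)=x/2$. Let $G=\bigcap_{n\ge1}\Gamma_n$, where $\Gamma_n$ is the Liouville group defined by $(q_{n,k},\lambda_{n,k})_k$. Put
$$\varphi_{n,k}(s)=\lambda_{n,k}^{-n-1}\sin(2\pi q_{n,k}s),\qquad\delta_{n,k}=1/\lambda_{n,k}.$$
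For each $n$ this is a system with $G^\infty=\Gamma_n$. Delete finitely many of its terms so that the remaining ones satisfy
$$\delta_{n,k}\le1/n,\qquad\delta_{n,k}^{-p}\,|\varphi_{n,k}^{(p)}|_0\le1/n\quad(0\le p\le n).$$
Enumerate all remaining terms, for all $n$, in a single sequence. This is a system $S$.

For $n\ge p$ we have $P_{(n,k),p}\le2/n$. So $P_{(n,k),p}(t)$ tends to $0$ along the enumeration if and only if it tends to $0$ as $k\to\infty$ for each fixed $n$. Thus $G^\infty(S)=G$, and Theorem 1 applies. ∎

### Proof of Theorem 2(b)

For necessity, take $u_k=\delta_k^{1-r}\varphi_k^{(r-1)}$ in Theorem 1.

Conversely, let $(u_k)$ be given. Approximating $u_k$ uniformly within $1/k$ and subtracting the mean, we may assume that it is smooth with mean zero. Choose $U_k\in C^\infty(\mathbb T)$ with $U_k^{(r-1)}=u_k$. Then choose $\delta_k>0$ with $\delta_k(1+|U_k|_k)\le1/k$. The system $(\delta_k^{r-1}U_k,\delta_k)$ has $G^r=G$ and $G^{r-1}=\mathbb R$.

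Finally, by a theorem of Bíró, Deshouillers and Sós ([BDS]; see also [Be]), every countable subgroup of $\mathbb T$ equals $\{t:\|q_kt\|\to0\}$ for some sequence of positive integers $q_k$. Take $u_k(s)=\sin(2\pi q_ks)$. ∎

### Proof of Theorem 3

Since $A\subset\widehat A$, (ii) implies (iii).

Inequality (1) and the condition $\log q_k=o(\log\lambda_k)$ show that a Liouville group containing $A$ contains $\widehat A$. By Theorem 2(a), the same holds for every $Z^\infty(f)$. So (iii) implies (i).

Assume (i). If $B=\emptyset$, take $f(x)=x/2$. Otherwise, let $(t_k)$ be a sequence in $B$ taking every value infinitely often. Let $F_1\subset F_2\subset\cdots$ be finite sets with union $A$.

Since $t_k\notin\widehat A$, inequality (1) fails for $t=t_k$, $F=F_k$ and $C=k^2$. So there is $q_k\ge1$ with
$$\|q_kt_k\|>q_k\|q_kF_k\|^{1/k^2}.$$
Put $\lambda_k=(q_k/\|q_kt_k\|)^k$. Then
$$\lambda_k\ge(2q_k)^k,\qquad\|q_kF_k\|\le\lambda_k^{-k},\qquad\|q_kt_k\|\ge\lambda_k^{-1/k}.$$
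Thus $\Gamma(q,\lambda)$ is a Liouville group containing $A$, and hence $\widehat A$.

Take the single-mode system (11) with $c=\frac12$. It has $G^\infty=\Gamma(q,\lambda)$, and
$$P_{k,1}(t_k)\ge\lambda_k^{1/2-1/k}\longrightarrow\infty .$$
So $G^2\cap B=\emptyset$, and Theorem 1 gives (ii). ∎

### Proof of Theorem 4

We may assume that $f-\mathrm{id}$ is flat at $0$. We use the objects of Section 3, with $N=r+1$.

Since $F\subset G^r(S)$ and $\|qF\|\ge cq^{-\tau}$, we have
$$|\widehat{\varphi_k}(q)|\le C|q|^\tau\delta_k^{r-1}\qquad(q\ne0).$$
A weighted geometric mean with the bounds $|\widehat{\varphi_k}(q)|\le C_j|q|^{-j}$ gives
$$|\widehat{\varphi_k}(q)|\le C_j'\,|q|^{-j}\,\delta_k^{r-3/2}\qquad\text{for all }j\text{ and all }q\neq0.$$
By (6), $\int_{I_k}\rho_N=O(\delta_k^N)$, so (8) gives $\widehat{\varphi_k}(0)=O(\delta_k^r)$. Hence $|\varphi_k|_j=O(\delta_k^{r-3/2})$ for all $j$. By (8) again,
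$$\rho_N^{(j)}=O(w^{r-3/2})\qquad(0\le j\le r).$$
Now $(\nu-X_N)\circ\psi=\rho_N\cdot\chi_N'\circ h_N$. Lemma 5(b), applied at order $r-1$, gives
$$(\nu-X_N)^{(r-1)}\circ\psi=O(w^{2-r}\,w^{r-3/2})=O(w^{1/2})\longrightarrow0 .$$
Since $X_N$ is smooth, $\nu$ is $C^{r-1}$.

For the last assertion, Theorem 2(b) gives a contraction for which $Z^r(f)$ is the countable group generated by $1$ and $F$. Its Szekeres field is not $C^r$. ∎

## 7. Examples

**The earlier theorems.** If $F$ is simultaneously Diophantine, then $\widehat F=\mathbb R$ by (1). Applying Theorem 4 for all $r$ also recovers the rigidity theorem of [E3] for contractions.

If $F$ is not simultaneously Diophantine, choose $q_k$ with $\|q_kF\|\le(2q_k)^{-k}$. Every $t\in\widehat F$ satisfies $\|q_kt\|\to0$. Since $\int_0^1\|q_kt\|\,dt=\frac14$, dominated convergence shows that $\widehat F\ne\mathbb R$. Theorem 3 then gives the existence theorem of [E3].

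Now let $\alpha$ be Liouville. Choose numbers $\theta_j=n_j\alpha-m_j\ne0$, with integers $n_j\ge1$ and $m_j$, such that $n_j|\theta_j|\le4^{-j}$ and $|\theta_{j+1}|\le|\theta_j|/3$. Then
$$\|q\theta_j\|\le\min\big(n_j\|q\alpha\|,\ q|\theta_j|\big)\le2^{-j}\big(q\|q\alpha\|\big)^{1/2}.$$
So $\widehat{\{\alpha\}}$ contains the Cantor set $\{\alpha+\sum_{j\geq1} e_j\theta_j:e_j\in\{0,1\}\}$. This recovers the main theorem of [E2] and, for contractions, the Cantor set theorem of [E3]. In addition, any countable set outside $\widehat{\{\alpha\}}$ can now be prescribed to consist of non-$C^2$ times.

**Smooth roots.** By (1), $1/m\in\widehat{\{\alpha\}}$ if and only if $\|q\alpha\|\ge cq^{-\tau}$ for some $c,\tau>0$ and all $q$ *not divisible by $m$*.

Take Liouville's constant $\alpha=\sum_{n\ge1}10^{-n!}$, and put $Q_n=10^{n!}$. If $m$ divides no power of $10$, the integers $q=Q_n$ violate the condition.

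Suppose $m$ divides a power of $10$. Let $q$ be large with $m\nmid q$, and let $n$ be least with $Q_n^n\ge4q$. Then $m\mid Q_n$, so $Q_n\nmid q$. The $n$-th partial sum of $\alpha$ has exact denominator $Q_n$, and the remainder is at most $2Q_n^{-n-1}$. Also $Q_n=Q_{n-1}^n\le16q^2$. Hence
$$\|q\alpha\|\ge\frac1{Q_n}-\frac{2q}{Q_n^{n+1}}\ge\frac1{2Q_n}\ge\frac1{32q^2}.$$
So every contraction with $f^\alpha$ smooth has a smooth $m$-th root for each $m=2^i5^j$. There is also such a contraction for which no other root $f^{1/m}$ is $C^2$.

**Countable smooth centralizers.** These are exactly the subgroups of $\mathbb Q$ containing $\mathbb Z$. Necessity is the Cantor set theorem of [E3].

For sufficiency, write the group as $G=\bigcup_k q_k^{-1}\mathbb Z$ with $q_k\mid q_{k+1}$, and put $\lambda_k=(2q_{k+1})^k$. Clearly $G\subset\Gamma(q,\lambda)$. If $t\in\Gamma(q,\lambda)$, then $q_{k+1}\|q_kt\|\to0$. So, for large $k$, the point of $q_k^{-1}\mathbb Z$ nearest to $t$ is also the nearest point of $q_{k+1}^{-1}\mathbb Z$. These points converge to $t$ and are eventually constant, so $t\in G$. Hence $G=\Gamma(q,\lambda)$, and Theorem 2(a) applies.
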